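# Uncertainties from missing higher orders with a guaranteed success rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian intervals for Missing Higher-Order Uncertainties (MHOUs) depend either on a fitted expansion parameter or on an informative prior for it, and their success rate has so far been assessed empirically. We construct intervals that need neither, and we prove a lower bound on their success rate. Under the likelihood of the modified Cacciari-Houdeau model, or any other symmetric log-concave one, the interval at level $p$ for the next order succeeds with probability exactly $p$. The interval for the sum of all missing orders succeeds with probability at least $p$. Both statements hold for every normalization and expansion parameter, with as few as two known terms. A wider interval keeps the all-order guarantee when the log-concave likelihood is unknown, even if it is asymmetric or the missing orders are mutually correlated. We also show that the first all-order bound is sharp, and that no prescription which always returns a finite interval can satisfy it for an infinite sum.

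## 1 Introduction

Many measurements at the LHC are now as precise as the perturbative predictions they are compared with. The MHOU [1] then enters the final result, and one needs to know how often the quoted interval contains the missing terms. Scale Variation (SV) does not provide this number.

Cacciari and Houdeau (CH) [2] introduced a Bayesian model that assigns a Degree of Belief (DoB) to each interval. Its predictions change under a rescaling $\alpha_s\to\alpha_s/\lambda$. The modified model $\overline{\rm CH}$ of refs. [3,4] tunes $\lambda$ until the success rate on the next order, over a set of observables, matches the DoB. This gives $\lambda\simeq1$ for non-hadronic and $\lambda\simeq0.6$ for hadronic observables. Those papers leave open a rescaling-invariant formulation, and the replacement of the fit by a prior.

The geometric model [5], the asymmetric $abc$ model [6] and the recent quasi-Gaussian variants [7] infer the expansion parameter from the series, using proper priors that force convergence. Posteriors for the expansion parameter, including with a log-uniform prior, are also used in effective field theory [8]. Frequentist approaches include theory nuisance parameters [9], errors on errors (reviewed in ref. [10]) and conformal prediction [11], which requires an exchangeable calibration sample. To our knowledge, none of these works proves a success rate that holds for every value of an unknown expansion parameter.

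Here we prove such a guarantee for the whole remainder of the series (Theorem 1), extend it to an unknown likelihood (Theorem 2), and establish limits on any improvement (Theorem 3).

We build on known statistical ideas. Invariant priors give exact prediction intervals for quantities that transform with the symmetry group [12]. This covers a single missing order but not the remainder, whose terms scale with different powers of $\lambda$. For the remainder we use convexity. Martin [13] used a supporting hyperplane to study posterior probabilities of convex sets of Gaussian means. Taraldsen [14] recently used a weighted geometric mean to prove that the Behrens-Fisher interval is conservative. His result corresponds to the Gaussian case of Theorem 1 when every scale is measured directly and nothing is extrapolated. Our Lemma 1 is a close relative of both arguments.

## 2 Models for theoretical uncertainties

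Let the terms $t_n=\alpha_s^nc_n$ of an observable, at a fixed choice of scales, be known for $l\le n\le k$, and set $n_c=k-l+1$. We assume

$$t_n=\sigma_nu_n,\qquad \sigma_n=c\,w_n\,a^n. \tag{1}$$

The weights $w_n>0$ are known, $c,a>0$ are fixed and unknown, and the $u_n$ are independent with a common density $f$. We write $z_n=|t_n|/w_n$.

In $\overline{\rm CH}$, $f$ is flat on $[-1,1]$, $w_n=(n-1)!$ and $a=\alpha_s/\lambda$. The geometric model has the same $f$ and $w_n=1$. We call $f$ *regular* if it is symmetric and $\ln f$ is concave. The flat and Gaussian densities are regular, as are the parabolic, cosine and truncated Gaussian densities of ref. [7]. The density of the $abc$ model is flat on a shifted interval, so it is log-concave but not symmetric.

The remainder is

$$\Delta=\sum_{n=k+1}^{K}t_n .$$

The order $K$ is fixed in advance and is finite for an asymptotic series. We allow $K=\infty$ when $w_n=1$ and $a<1$.

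A *rule* is a function $D\in[0,\infty]$ of the known terms. Its *success rate* is $P_{c,a}(|\Delta|\le D)$, computed at fixed $c$ and $a$. The rule is *valid* at level $p\in(0,1)$ if this is at least $p$ for all $c$ and $a$. A valid rule has an expected fraction of successes of at least $p$ on any set of observables obeying eq. (1), even if each has its own $\lambda$.

### 2.1 Scale variation and $\overline{\rm CH}$ at fixed $\lambda$

Neither prescription of ref. [4] is valid under the $\overline{\rm CH}$ likelihood, even for the next order.

Consider first SV by a factor $r$ for a lowest-order prediction, $k=l\ge1$. At leading order in $\alpha_s$ the half-width is $2l\beta_0\alpha_s|t_l|\ln r$, with $\beta_0=23/(12\pi)$ for five flavours. It contains the next term when $|u_{l+1}/u_l|\le\kappa\equiv2\beta_0\lambda\ln r$. This has probability $\kappa/2$ for $\kappa\le1$ and $1-1/(2\kappa)$ otherwise.

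For $r=2$ the success rate is thus 42% at $\lambda=1$ and 25% at $\lambda=0.6$. At $\lambda=1$ it reaches 68% for $r=3.6$, in line with the lowest-order behaviour observed in ref. [4].

Consider next $\overline{\rm CH}$ with $n_c=2$ and an assumed value $\lambda_0=\zeta\lambda$. The 68% interval of ref. [3] contains the next term when

$$|u_{k+1}|\le\frac{\kappa_0}{\zeta}\max\Big(|u_k|,\frac{|u_{k-1}|}{\zeta}\Big),\qquad\kappa_0=0.96^{-1/2}.$$

For $\zeta\ge\kappa_0$ this has probability $(\kappa_0/\zeta)\big[1/2+1/(6\zeta^2)\big]$. It equals 34% if $\lambda_0=1$ is used when $\lambda=0.6$, and it vanishes as $\zeta\to\infty$.

### 2.2 The rescaling-invariant framework

We work with a slight generalization of eq. (1):

$$t_i=\sigma_i(\theta)\,u_i,\qquad\sigma_i(\theta)=w_i\,e^{\mathbf x_i\cdot\theta},\qquad\theta\in\mathbb R^m. \tag{2}$$

The vectors $\mathbf x_i$ are given, and those of the known terms must span $\mathbb R^m$. A single observable with $n_c\ge2$ has $\theta=(\ln c,\ln a)$ and $\mathbf x_n=(1,n)$. Eq. (2) also describes several observables with separate normalizations and a common $\lambda$, which is the setting of ref. [4]. An unknown power of $(n-1)!$ can be included as one more component of $\theta$.

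We take a flat prior on $\theta$, which for one observable is $(dc/c)(d\lambda/\lambda)$. We do not restrict it to $a<1$.

The quantity to be predicted is $T=\sum_i\gamma_it_i$, where the sum runs over missing terms and the $\gamma_i$ are fixed and not all zero. The remainder $\Delta$ is one example. For regular $f$ we define

$$V(\theta)=\sum_i|\gamma_i|\,\sigma_i(\theta). \tag{3a}$$

If $f$ is the standard Gaussian, we may add to $T$ an independent centred Gaussian error of known variance $s^2\ge0$, such as an experimental one, and use instead

$$V(\theta)=\Big(s^2+\sum_i\gamma_i^2\,\sigma_i^2(\theta)\Big)^{1/2}. \tag{3b}$$

We assume that $V$ is finite near the true $\theta$. It may be infinite elsewhere.

Let $Q_p[Y]=\inf\{y:P(Y\le y)\ge p\}$. The half-width of our interval is

$$d=Q_p\big[\,V(\theta')\,|u'|\,\big], \tag{4}$$

where $\theta'$ follows the posterior and $u'$ is an independent draw from $f$.

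With eq. (3b), $[-d,d]$ is the ordinary credible interval for $T$. With eq. (3a), it is the credible interval obtained by adding the missing orders coherently. For a single missing term and $s=0$ the two definitions coincide, and we write $d_1$.

For one observable and flat $f$, eq. (4) requires one integral. Define

$$M(a)=\max_{l\le n\le k}z_na^{k-n},\qquad v(a)=\sum_{n=k+1}^Kw_na^{n-k}.$$

In terms of $C=ca^k$, the likelihood is proportional to $C^{-n_c}a^{n_c(n_c-1)/2}$ for $C\ge M(a)$, and vanishes otherwise. Integrating over $C$, we find that the half-width for $\Delta$ solves

$$\int_0^\infty da\,\pi(a)\,\tau\!\left(\frac{d}{M(a)v(a)}\right)=1-p,\qquad \pi(a)\propto\frac{a^{n_c(n_c-1)/2-1}}{M(a)^{n_c}}, \tag{5}$$

with $\pi$ normalized to one, and $d=\infty$ if there is no solution. Here $\tau$ is the tail probability of the CH model: $\tau(y)=1-n_cy/(n_c+1)$ for $y\le1$, and $\tau(y)=y^{-n_c}/(n_c+1)$ for $y\ge1$.

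## 3 Results

### 3.1 Success rate for the remainder

**Theorem 1.** *Assume eq. (2) with $f$ regular. For every $\theta$ and every $p\in(0,1)$,*

$$P_\theta(|T|\le d)\ge p .$$

*For a single missing term, with $s=0$, equality holds.*

The proof uses the following lemma.

**Lemma 1.** *Let $h:\mathbb R^m\to(-\infty,\infty]$ be convex and finite near $\theta$. Let $(\eta,\xi)$ and $(\eta',\xi')$ be random elements of $\mathbb R^m\times\mathbb R$ with the same law. For fixed $\vartheta\in\mathbb R^m$ set $q(\vartheta)=Q_p[h(\vartheta+\eta')+\xi']$. Then*

$$P\big(h(\theta)+\xi\le q(\theta-\eta)\big)\ge p .$$

*Equality holds if $h$ is affine with gradient $g$ and $g\cdot\eta+\xi$ has a continuous distribution.*

*Proof.* Let $g$ be a subgradient of $h$ at $\theta$. Then $h(\vartheta+\eta')\ge h(\theta)+g\cdot(\vartheta-\theta)+g\cdot\eta'$. Quantiles preserve inequalities and commute with shifts, so

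$$q(\vartheta)\ge h(\theta)+g\cdot(\vartheta-\theta)+Q_p[g\cdot\eta'+\xi'] .$$

Setting $\vartheta=\theta-\eta$, we see that the event in the lemma contains the event $g\cdot\eta+\xi\le Q_p[g\cdot\eta'+\xi']$. The latter has probability at least $p$, and exactly $p$ for a continuous distribution. For affine $h$ the two events coincide. ∎

The vector $g$ depends on the unknown $\theta$, but it appears only in the proof. Near the true parameters, the remainder behaves like a single term of some non-integer order. The flat prior is exactly calibrated for every such order, and the curvature of $h$ can only widen the interval.

*Proof of Theorem 1.* We first identify the posterior. The signs of the known terms are independent of their magnitudes and carry no information on $\theta$. The variables $y_i=\ln(|t_i|/w_i)$ satisfy $y=X\theta+e$, where $X$ has rows $\mathbf x_i$. The vector $e$, with entries $\ln|u_i|$, has a density $\varphi$ that does not depend on $\theta$. Define

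$$\hat\theta=(X^TX)^{-1}X^Ty,\qquad A=y-X\hat\theta,\qquad\eta=\theta-\hat\theta .$$

Then $e=A-X\eta$ is the orthogonal decomposition of $e$ with respect to the range of $X$. Hence $(A,\eta)$ is a function of $e$ alone, and the density of $\eta$ given $A$ is proportional to $\varphi(A-X\eta)$.

The posterior density of $\theta'$ is proportional to $\varphi(y-X\theta')=\varphi\big(A-X(\theta'-\hat\theta)\big)$. It is therefore almost surely normalizable, and

$$\theta'=\hat\theta+\eta',\qquad\eta'\text{ distributed as }\eta\text{ given }A. \tag{6}$$

We next compare $T$ with a single term. Let $u_*$ be an independent draw from $f$. We claim that

$$P(|T|\le b)\ge P\big(V(\theta)|u_*|\le b\big)\qquad\text{for all }b\ge0. \tag{7}$$

In case (3b) this is an equality. In case (3a) we use Proschan's theorem [15]: for independent $u_i$ with a common symmetric log-concave density, and weights $\omega_i\ge0$ of unit sum,

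$$P\Big(\Big|\sum_i\omega_iu_i\Big|\le b\Big)\ge P(|u_*|\le b). \tag{8}$$

We take $\omega_i=|\gamma_i|\sigma_i/V$ and absorb the signs of the $\gamma_i$ into the $u_i$. Eq. (8) extends to infinite sums, because the partial sums have total weight at most one and converge almost surely, and $[-b,b]$ is closed.

Since $T$ is independent of the known terms, eq. (7) gives

$$P(|T|\le d\mid A)\ge P\big(h(\theta)+\xi\le\ln d\mid A\big),\qquad h=\ln V,\quad\xi=\ln|u_*| .$$

Up to a positive factor, $h$ is the logarithm of a sum of exponentials of affine functions, so it is convex. By eqs. (4) and (6), $\ln d=q(\theta-\eta)$, where $q$ is built from the law of $(\eta,\xi)$ given $A$. Lemma 1 bounds the right-hand side below by $p$, and averaging over $A$ proves the inequality.

For a single term, eq. (7) is an equality, $h$ is affine, and $\xi$ has a density and is independent of $\eta$. This gives the equality. ∎

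The guarantee holds conditionally on $A$. It therefore survives a selection of observables according to how irregular their known terms look, as measured by $A$. It also covers the shift of a fitted parameter caused by missing orders, provided the shift is a linear combination with weights fixed in advance.

### 3.2 Unknown likelihood

A few coefficients cannot determine $f$, so we now remove the need to know it. Consider one observable with $n_c\ge2$, and set

$$\nu=\frac1{k-l},\qquad\hat a=\Big(\frac{z_k}{z_l}\Big)^{\nu}.$$

Let $E_0,E_1,E_2$ be independent exponential variables of unit mean. Define

$$B_0=\max(1,E_0/E_2),\qquad B_1=\max(1,E_1/E_2),$$

$$d^*=z_k\,Q_p\big[\,B_0\,v(\hat aB_1^{\nu})\,\big]. \tag{9}$$

The quantile is taken over the $E_j$ at fixed $\hat a$. This rule involves neither a prior nor $f$.

**Theorem 2.**

*(a) The rule $d^*$ is valid at level $p$ for $\Delta$, for every regular $f$.*

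*(b) In eq. (9), replace $B_0$ by $\tilde B_0=2B_0-1+2/E_2$ and $B_1$ by $\tilde B_1=2B_1-1$. The resulting rule is valid for every log-concave $f$, symmetric or not. It remains valid if the terms are multiplied by arbitrary signs, and if the missing $u_n$ depend on one another in any way while being jointly independent of the known ones.*

*Proof.* Let $\Lambda(b)=-\ln P(|u|>b)$, so that each $\Lambda(|u_n|)$ is exponential with unit mean. We may thus take $E_1=\Lambda(|u_l|)$, $E_2=\Lambda(|u_k|)$ and $E_0=\Lambda(|u_*|)$, with $u_*$ an independent draw. With the weights $\omega_n=w_na^{n-k}/v(a)$, which sum to one, eq. (1) gives

$$|\Delta|=z_k\,v(a)\,\frac{|\sum_{n>k}\omega_nu_n|}{|u_k|},\qquad a=\hat a\,\Big(\frac{|u_l|}{|u_k|}\Big)^{\nu}. \tag{10}$$

(a) The density of $|u|$ is log-concave, and hence so is its tail probability. Thus $\Lambda$ is convex with $\Lambda(0)=0$, and $\Lambda(rb)\ge r\Lambda(b)$ for $r\ge1$. For any draw $u$ it follows that

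$$\frac{|u|}{|u_k|}\le\max\Big(1,\frac{\Lambda(|u|)}{E_2}\Big).$$

Applying this to $u_l$ and to $u_*$, and using eqs. (8) and (10), we obtain two facts:

1. $\hat a\ge aB_1^{-\nu}$.
2. Given the known terms, $|\Delta|$ is stochastically smaller than $z_kv(a)B_0$.

Now use Lemma 1 with $\theta=\ln a$, $h(\theta)=\ln v(e^\theta)$, $\eta=\nu\ln B_1$ and $\xi=\ln B_0$. The function $h$ is convex and non-decreasing, so $q$ is non-decreasing. By the first fact, $\ln(d^*/z_k)=q(\ln\hat a)\ge q(\theta-\eta)$. By the second,

$$P(|\Delta|\le d^*)\ge P\big(h(\theta)+\xi\le q(\theta-\eta)\big)\ge p .$$

(b) It suffices to prove the two facts for $\tilde B_0$ and $\tilde B_1$. The Lovász-Simonovits inequality [16] states that, for any log-concave density and $r\ge1$,

$$P(|u|>rb)\le P(|u|>b)^{(r+1)/2}.$$

Equivalently $\Lambda(rb)\ge\frac{r+1}{2}\Lambda(b)$, and so

$$\frac{|u|}{|u_k|}\le\frac{2\max(\Lambda(|u|),E_2)}{E_2}-1 .$$

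Taking $u=u_l$ gives the first fact. Whatever the signs, we also obtain

$$|\Delta|\le z_kv(a)\Big(\frac{2Z}{E_2}-1\Big),\qquad Z=\sum_{n>k}\omega_n\max\big(\Lambda(|u_n|),E_2\big).$$

Fix the known terms and let $b\ge E_2$. Markov's inequality and convexity of the positive part give

$$P(Z>b+1)\le\mathbb E(Z-b)_+\le\sum_{n>k}\omega_n\,\mathbb E\big(\Lambda(|u_n|)-b\big)_+=e^{-b}.$$

This uses only the marginal law of each missing $u_n$. Hence $Z$ is stochastically smaller than $\max(E_0,E_2)+1$, and $2Z/E_2-1$ is stochastically smaller than $\tilde B_0$. This is the second fact. ∎

The single rule of part (b) is therefore valid under the coefficient likelihoods of the CH, geometric, $abc$ and quasi-Gaussian geometric models, for all values of their hidden parameters. With $w_n=(n-1)!$ it also covers $\overline{\rm CH}$.

### 3.3 Limits on any improvement

To compare rules for the next order we use the quantile score $S(D)=\rho(\ln|t_{k+1}|-\ln D)$, where $\rho(y)=py$ for $y\ge0$ and $\rho(y)=(p-1)y$ for $y<0$. It penalizes both failures and excess width.

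**Theorem 3.** *Consider one observable with $n_c\ge2$, regular $f$ and $s=0$.*

*(a) The success rate of $d$ for $\Delta$ tends to $p$ as $a\to0$. For no $\epsilon\in(0,1)$ is $(1-\epsilon)d$ valid.*

*(b) Let $K=\infty$ and $w_n=1$. Every rule $D$ satisfies*

$$\limsup_{a\to1^-}P_{c,a}(|\Delta|\le D)\le P_{c,1}(D=\infty).$$

*A valid rule must therefore have $P_{c,1}(D=\infty)\ge p$. The rule $d$ attains this bound with equality.*

*(c) The expected score of $d_1$ does not depend on $(c,a)$. For every rule $D$ and every $a_0>0$,*

$$\sup_{c>0,\;a<a_0}\mathbb E_{c,a}S(D)\ge\mathbb E\,S(d_1).$$

*Proof.* Write $\mathbf x=(1,k+1)$.

(a) Hold the $u_n$ fixed, which fixes $A$ and $\eta$, and let $a\to0$. By eq. (6), the posterior variable $a'$ tends to zero almost surely. Hence $V(\theta')/\sigma_{k+1}(\theta')\to1$, and

$$\frac{V(\theta')|u'|}{\sigma_{k+1}(\theta)}\to e^{\mathbf x\cdot(\eta'-\eta)}|u'| .$$

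The limit has a continuous distribution, and its support is an interval because $\varphi$ has convex support. The quantiles therefore converge, that is, $d/d_1\to1$. Moreover $\Delta/t_{k+1}\to1$ almost surely.

The success rate of $(1-\epsilon)d$ thus tends to $P(|t_{k+1}|\le(1-\epsilon)d_1)$. Given $A$, this is the probability that $\mathbf x\cdot\eta+\ln|u_{k+1}|$ does not exceed its own $p$-quantile plus $\ln(1-\epsilon)$. It equals $p$ for $\epsilon=0$ and is smaller for $\epsilon>0$.

(b) Let $G_a(b)=P_{c,a}(|\Delta|\le b)$. As $a\to1$, the variance of $\Delta$ diverges while each coefficient $ca^n$ stays bounded. The Lindeberg central limit theorem gives $G_a(b)\to0$ for every finite $b$.

By independence, the success rate is $\mathbb E_{c,a}G_a(D)$. The law of the known terms converges in total variation to its value at $a=1$, since dilations act continuously on $L^1$. The success rate is therefore $\mathbb E_{c,1}G_a(D)+o(1)$, and dominated convergence gives the bound.

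For $d$, note that $V(\theta')$ is finite exactly when $a'<1$. So $d$ is finite if the posterior probability of $a'<1$ exceeds $p$, and infinite if it is below $p$. At $a=1$, eq. (6) shows that this probability is the distribution function of the second component of $\eta$, given $A$, evaluated at that component. It is uniform on $(0,1)$, so $P_{c,1}(d=\infty)=p$.

(c) We follow the averaging argument of Girshick and Savage [17]. Include the signs of the known terms in $A$, and write $\ln D=\ln w_{k+1}+\mathbf x\cdot\hat\theta+\psi(\hat\theta,A)$. Then

$$S(D)=\rho\big(W-\psi(\theta-\eta,A)\big),\qquad W=\mathbf x\cdot\eta+\ln|u_{k+1}| .$$

For $d_1$, $\psi$ is the $p$-quantile of $W$ given $A$. It does not depend on $\hat\theta$, and it minimizes $\mathbb E[\rho(W-b)\mid A]$ over $b$.

For general $D$, average the expected score over $\theta$ in a square of side $L$ contained in the half-plane $a<a_0$. When $\|\eta\|_\infty\le J<L/2$, the variable $\theta-\eta$ sweeps the whole concentric square of side $L-2J$. Since $\rho\ge0$, the average is at least

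$$\Big(1-\frac{2J}{L}\Big)^2\;\mathbb E\,\inf_b\,\mathbb E\big[\rho(W-b)\,\mathbf 1_{\|\eta\|_\infty\le J}\mid A\big].$$

Let $L\to\infty$ and then $J\to\infty$. The functions of $b$ increase with $J$, are continuous, and for large $J$ diverge as $|b|\to\infty$. Their infima therefore increase to the infimum of their limit. By monotone convergence the bound tends to $\mathbb E\,S(d_1)$. ∎

Part (b) is a predictive analogue of the Gleser-Hwang theorem [18]. At a fixed scale, the models of refs. [2–7] always return finite intervals. Their worst-case success rate for the infinite sum, over convergent series obeying eq. (1), is thus zero, while that of $d$ is exactly $p$. An infinite $d$ signals that the known terms do not establish convergence at level $p$. For finite $K$, $d$ is almost surely finite.

### 3.4 Explicit intervals

For flat $f$, the next-order interval has a closed form. For $n_c=2$ and $p\ge5/9$, eq. (5) with $K=k+1$ gives

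$$d_1=w_{k+1}\,\frac{z_k^2}{z_{k-1}}\left[\frac{4}{9(1-p)}\right]^2. \tag{11}$$

For $n_c=3$, define

$$\delta=\max\Big(0,\ln\frac{z_{k-1}}{\sqrt{z_kz_{k-2}}}\Big),\qquad b=\ln\frac{a'}{\hat a},\qquad Y=\ln\frac{\sigma_{k+1}(\theta')}{w_{k+1}z_k\hat a}.$$

The posterior is proportional to $e^{-3(Y-2b)}$ on the region $Y-2b\ge\max(|b|,\delta)$. Integrating over $b$ gives a density for $Y$ proportional to $\exp\min(3Y,-3\delta,-Y)$. Hence $P(Y+\ln|u'|>y)=3e^{3\delta-y}/[8(1+3\delta)]$ for $y\ge3\delta$, and

$$d_1=w_{k+1}\,z_k\hat a\;\frac{3e^{3\delta}}{8(1+3\delta)(1-p)}\qquad\text{if }\;1-p\le\frac{3}{8(1+3\delta)}. \tag{12}$$

For $\delta=0$ the last factor is 1.17 at 68% and 7.5 at 95%.

For the rule $d^*$, the corresponding factor is $Q_p[B_0\sqrt{B_1}]$. From $P(E_0/E_2>b,\,E_1/E_2>b')=1/(1+b+b')$ we find, for $y\ge1$,

$$P\big(B_0\sqrt{B_1}>y\big)=\frac1{1+y}+\frac1{(1+y^2)(2+y^2)}+\int_1^y\frac{db}{(1+b+y^2/b^2)^2}.$$

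This is about 0.32 at $y=3$. Allowing every regular $f$ thus raises the 68% factor from 1.17 to about 3.

As an illustration, take the non-singlet correction to $e^+e^-\to$ hadrons with five flavours. Its coefficients in powers of $\alpha_s/\pi$ are $1$, $1.409$, $-12.77$ and $-80.0$ [19]. The table evaluates eqs. (11) and (12) with $w_n=(n-1)!$, next to the $\overline{\rm CH}$ formula of ref. [3] with $\lambda=1$. Entries are in units of $(\alpha_s/\pi)^{k+1}$.

| $k$ | size of next term | $d_1$, 68% | $\overline{\rm CH}$, 68% | $d_1$, 95% | $\overline{\rm CH}$, 95% |
|---|---|---|---|---|---|
| 2 | 12.8 | 7.7 | 20 | 314 | 51 |
| 3 | 80.0 | 113 | 169 | 726 | 318 |

Here the 68% intervals are narrower than the tuned ones, and the first of them misses the next term. The 95% intervals are wider, which is the cost of using no outside information on $\lambda$. When several observables share $\lambda$, they can be combined through eq. (2) and Theorem 1 still applies. A single series shows the size of the intervals but cannot test their success rate.

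## 4 Conclusions and outlook

In refs. [3,4], agreement between DoB and success rate was approximate, concerned the next order, and required a fit of $\lambda$ for each class of observables. With the prior $d\lambda/\lambda$ the agreement is exact for every $\lambda$. The same posterior gives an interval for the whole remainder whose success rate is at least the nominal level, and which cannot be shortened by any constant factor. For Gaussian coefficients this is the ordinary credible interval, and the guarantee survives combination with a Gaussian experimental error. At the price of wider intervals, the only assumption needed on the density of the coefficients is log-concavity.

These results are conditional on eq. (1) or (2), and we have not carried out a new survey of QCD observables. A partonic channel that first opens at a missing order, or a poor choice of central scale, can violate the model. Such a survey would now be a direct test of the assumed likelihood, since the predicted next-order success rate has no adjustable parameter. Simultaneous regions for the bins of a distribution, and fits whose weights depend on the estimated MHOUs, remain open.
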